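# Counting polynomials with prescribed holomorphic indices: a short proof by Hermite reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Sugiyama's theorem on the number of polynomials with prescribed fixed-point multiplicities and holomorphic indices, including all its equality cases. The Hermite–Ostrogradsky form of a rational function exhibits the labelled solutions as a regular fibre of one weighted homogeneous map $\mathbb C^{d-1}\to\mathbb C^{d-1}$. The weights of the target multiply to $(d-1)!$ and those of the source to $(d-\ell)!$. Bézout's theorem then gives the count.

## 1. The theorem

Let $f\in\mathbb C[z]$ have degree $d\ge2$. The *multiplicity* of a fixed point $\zeta\in\mathbb C$ is its order as a zero of $f(z)-z$. Its *holomorphic index* is
$$\iota(f,\zeta)=\operatorname*{Res}_{z=\zeta}\frac{dz}{z-f(z)}.$$
Both are invariant under affine conjugacy, and the indices of $f$ sum to zero.

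Fix $\ell\ge2$, positive integers $d_1,\dots,d_\ell$ with sum $d$, and $m=(m_1,\dots,m_\ell)\in\mathbb C^\ell$ with $\sum m_i=0$. Say that $f$ has *type* $\overline m$ if it has exactly $\ell$ fixed points in $\mathbb C$, and they can be numbered so that the $i$-th has multiplicity $d_i$ and index $m_i$.

Let $\nu$ be the number of affine conjugacy classes of type $\overline m$. Let $\hat\nu$ be the number of monic centered polynomials of type $\overline m$, where centered means that the coefficient of $z^{d-1}$ is zero. In the notation of [S2],
$$\nu=\#\Phi_d(d_1,\dots,d_\ell)^{-1}(\overline m),\qquad \hat\nu=\#\widehat\Phi_d(d_1,\dots,d_\ell)^{-1}(\overline m).$$
Call $m$ *resonant* if $\sum_{i\in I}m_i=0$ for some $\emptyset\ne I\subsetneq\{1,\dots,\ell\}$.

**Theorem** (Sugiyama [S2, Main Theorem]).

1. *For every $m$,*
$$\nu\le\frac{(d-2)!}{(d-\ell)!}\qquad\text{and}\qquad\hat\nu\le\frac{(d-1)!}{(d-\ell)!}.$$
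2. *Consider the conditions:*
   - (a) $\nu=(d-2)!/(d-\ell)!$;
   - (b) $\hat\nu=(d-1)!/(d-\ell)!$;
   - (c) *the pairs $(d_i,m_i)$ are mutually distinct and $m$ is not resonant.*

   *Then* (c) $\Leftrightarrow$ (b) $\Rightarrow$ (a). *Unless $d=\ell=3$, also* (a) $\Rightarrow$ (c).

## 2. Earlier proofs and what is new

The case where all $d_i=1$ is treated in [S1]. In general, the heart of the theorem is the count with labelled fixed points. Equivalently, one counts differentials $dz/(z-f(z))$ on the sphere with a single zero and prescribed pole orders and residues. I know of three proofs of this count.

- **Sugiyama [S2]** encodes the indices with confluent Vandermonde matrices and $d-\ell$ auxiliary unknowns. He eliminates these unknowns, a step he describes as technically the most crucial. He uses the elimination lemma again to analyse collisions of fixed points and to compute a Jacobian. He concludes with Bézout arguments from [S1].
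- **Gendron and Tahar [GT]** obtain the non-resonant count and the strict drop at resonance through translation surfaces. They deform to real periods, classify the resulting surfaces by decorated trees, and enumerate the trees.
- **Chen and Prado [CP]** use intersection theory on compactified strata of differentials. Their non-resonant count uses a boundary divisor relation, $\psi$-class integrals, Segre classes and an induction. They also give an exact formula for every resonant $m$. That is the strongest known counting result. It goes beyond the Theorem and is not reproved here.

The introduction of [CMST] gives a recent account of the last two approaches.

**What is new is the proof.** We write the non-logarithmic part of $\int dz/(z-f(z))$ over a common denominator and keep the coefficients of its numerator as unknowns. This gives a single identity, (1) below, which remains meaningful when fixed points collide. The effect on the proof in [S2] is as follows.

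| Task | In [S2] | Here |
|---|---|---|
| Encode the indices | confluent Vandermonde matrices | partial fractions |
| Eliminate auxiliary unknowns | two matrix lemmas | not needed |
| Identify degenerate solutions | elimination lemma and a determinant | take residues in (1) |
| Show that solutions are simple | explicit Jacobian, three lemmas | a polynomial vanishing at infinity is zero |
| Count when $m=0$ or $\ell=2$ | separate arguments | no case distinction |

The proof uses no flat geometry, tree enumeration or compactified strata. Beyond elementary facts, its only input is Bézout's theorem.

Several ideas are borrowed. Using Bézout's theorem, with resonances appearing as degenerate solutions, is Sugiyama's plan [S1, S2], and the symmetry argument in Section 5 follows [S2]. The decomposition in (1) is the classical one of Ostrogradsky and Hermite [He]. Counting by a ratio of weights is familiar from the Lyashko–Looijenga map [LZ, Theorem 5.1.5]. Step 3 below is an elementary version of the fact, used in [GT, CP], that residues are local coordinates.

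## 3. Bézout's theorem with weights

We use the following textbook statement [F, Proposition 8.4 and Example 12.3.1].

**Bézout's theorem.** *Let $Z\subset\mathbb P^n$ be the common zero set of $n$ forms of degrees $\delta_1,\dots,\delta_n\ge1$, the zero form being allowed. Then $Z$ has at most $\prod\delta_k$ irreducible components. If $Z$ is finite, it has exactly $\prod\delta_k$ points counted with multiplicity.*

Weights are introduced by a standard substitution.

**Lemma.** *Let $F=(F_1,\dots,F_n):\mathbb C^n\to\mathbb C^n$ be a polynomial map with*
$$F_k(t^{w_1}x_1,\dots,t^{w_n}x_n)=t^{\delta_k}F_k(x)$$
*for positive integers $w_j,\delta_k$. Let $y\in\mathbb C^n$, and suppose the derivative of $F$ is invertible at every point of $F^{-1}(y)$. Then*
$$\#F^{-1}(y)\le\frac{\delta_1\cdots\delta_n}{w_1\cdots w_n},$$
*with equality if and only if $F^{-1}(0)=\{0\}$.*

*Proof.* The fibre $F^{-1}(y)$ is discrete and algebraic, hence finite. Choose $c_j\in\mathbb C$ different from the $j$-th coordinate of each of its points. Define $Z\subset\mathbb P^n$ by the homogeneous equations
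$$F_k\big(u_1^{w_1}+c_1u_0^{w_1},\dots,u_n^{w_n}+c_nu_0^{w_n}\big)=y_ku_0^{\delta_k},\qquad 1\le k\le n.$$
In the chart $u_0=1$, the substitution $x_j=u_j^{w_j}+c_j$ is unramified over $F^{-1}(y)$. So $Z$ has exactly $w_1\cdots w_n\cdot\#F^{-1}(y)$ points in this chart, each of multiplicity one.

The set $Z$ meets the hyperplane $u_0=0$ exactly when $F^{-1}(0)\ne\{0\}$. If it does not meet it, Bézout's theorem gives equality. If it does, then $Z$ has an irreducible component besides the isolated points just counted, and Bézout's theorem gives strict inequality. $\square$

## 4. The labelled count

For $\zeta\in\mathbb C^\ell$ put
$$P=\prod_{i}(z-\zeta_i)^{d_i},\qquad Q=\prod_i(z-\zeta_i)^{d_i-1},\qquad f_\zeta=z+P.$$
Let $X$ be the set of $\zeta$ with distinct coordinates such that
$$\sum_i d_i\zeta_i=0\qquad\text{and}\qquad \iota(f_\zeta,\zeta_i)=\operatorname*{Res}_{z=\zeta_i}\frac{-dz}{P}=m_i\quad\text{for all }i.$$

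**Proposition.** *We have $\#X\le(d-1)!/(d-\ell)!$, with equality if and only if $m$ is not resonant.*

*Proof.* Let $E$ be the vector space of pairs $(\zeta,A)$, where
$$\zeta\in\mathbb C^\ell,\qquad \sum_i d_i\zeta_i=0,\qquad A=\sum_{j=1}^{d-\ell}a_jz^{d-\ell-j}.$$
The $\zeta_i$ are allowed to coincide, and $A=0$ if $d=\ell$. The space $E$ has the $d-1$ coordinates $\zeta_1,\dots,\zeta_{\ell-1},a_1,\dots,a_{d-\ell}$. Since $\deg Q=d-\ell$, the function $A/Q$ vanishes at infinity.

For $(\zeta,A)\in E$, define $B(z)$ by
$$\boxed{\ \frac BP=\sum_{i}\frac{m_i}{z-\zeta_i}+\Big(\frac AQ\Big)'\ }\tag{1}$$
where the prime denotes $d/dz$. Explicitly,
$$B=A'\prod_j(z-\zeta_j)+\sum_i\big(m_iQ-(d_i-1)A\big)\prod_{j\ne i}(z-\zeta_j),\tag{2}$$
so $B$ is a polynomial in $z$, the $\zeta_i$ and the $a_j$. Because $\sum m_i=0$, the right side of (1) is $O(z^{-2})$ at infinity. Hence $\deg B\le d-2$, and we obtain a polynomial map
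$$F:E\longrightarrow\mathbb C[z]_{\le d-2},\qquad(\zeta,A)\longmapsto B,$$
between two spaces of dimension $d-1$.

Give $z$ and each $\zeta_i$ weight $1$, and give $a_j$ weight $j$. Then $A$ and $Q$ are homogeneous of weight $d-\ell$, so $B$ is homogeneous of weight $d-1$ by (2). Its coefficients therefore have weights $1,2,\dots,d-1$. The ratio in the Lemma is
$$\frac{1\cdot2\cdots(d-1)}{1^{\ell-1}\cdot1\cdot2\cdots(d-\ell)}=\frac{(d-1)!}{(d-\ell)!}.$$
We apply the Lemma with $y$ the constant polynomial $-1$. There are three things to check.

**Step 1. The projection $(\zeta,A)\mapsto\zeta$ is a bijection $F^{-1}(-1)\to X$.**

If two of the $\zeta_i$ coincide, every term of (2) vanishes at their common value. So $B=-1$ forces the $\zeta_i$ to be distinct. The derivative of a rational function has no residues, so (1) then gives $\zeta\in X$.

Conversely, let $\zeta\in X$. By partial fractions,
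$$-\frac1P-\sum_i\frac{m_i}{z-\zeta_i}$$
is a linear combination of the functions $(z-\zeta_i)^{-k}$ with $2\le k\le d_i$. Its unique primitive vanishing at infinity therefore has the form $A/Q$ with $\deg A<d-\ell$. So exactly one $A$ gives $B=-1$.

**Step 2. $F^{-1}(0)=\{0\}$ if and only if $m$ is not resonant.**

Suppose $m$ is not resonant and $B=0$. Taking residues in (1) gives
$$\sum_{i:\ \zeta_i=c}m_i=0\qquad\text{for every }c\in\mathbb C.$$
So all the $\zeta_i$ are equal, and they are zero because $\sum d_i\zeta_i=0$. Now (1) reads $(A/Q)'=0$. Since $A/Q$ vanishes at infinity, $A=0$.

Suppose instead that $\sum_{i\in I}m_i=0$ for a nonempty proper subset $I$. Take
$$A=0,\qquad \zeta_i=\sum_{j\notin I}d_j\quad(i\in I),\qquad \zeta_i=-\sum_{j\in I}d_j\quad(i\notin I).$$
This is a nonzero point of $E$ at which the right side of (1) vanishes.

**Step 3. The derivative of $F$ is invertible at every point of $F^{-1}(-1)$.**

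At such a point, let $(\dot\zeta,\dot A)\in E$ lie in the kernel of the derivative. A dot denotes differentiation in this direction with $z$ fixed. Differentiating (1) and using $B=-1$, $\dot B=0$, we get
$$\frac{\dot P}{P^2}=h',\qquad\text{where}\qquad h=\frac{\dot A}{Q}+\sum_i\Big((d_i-1)\frac AQ-m_i\Big)\frac{\dot\zeta_i}{z-\zeta_i}.\tag{3}$$
The formula for $h$ shows that $Ph$ is a polynomial and that $h$ vanishes at infinity. Since $\sum d_i\dot\zeta_i=0$,
$$\frac{\dot P}{P}=-\sum_i\frac{d_i\dot\zeta_i}{z-\zeta_i}=O(z^{-2}).\tag{4}$$
Thus $h'=O(z^{-d-2})$, and so $h=O(z^{-d-1})$. The polynomial $Ph$ therefore vanishes at infinity, which forces $h=0$.

By (3), $\dot P=0$. The $\zeta_i$ are distinct by Step 1, so (4) gives $\dot\zeta=0$. Then $0=h=\dot A/Q$, so $\dot A=0$. The kernel is trivial, as required.

The Lemma now gives the Proposition. $\square$

## 5. Proof of the Theorem

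It remains to forget the labels. Call a polynomial of degree $d$ *normalized* if it is monic and its fixed points, counted with multiplicity, sum to zero. For $d\ge3$ this is the same as monic centered. For $d=2$, conjugation by $z\mapsto z+\frac12$ is a bijection from the normalized polynomials $z^2+z+c$ to the monic centered ones. So in every case $\hat\nu$ is the number of normalized polynomials of type $\overline m$. These are exactly the $f_\zeta$ with $\zeta\in X$.

Let $\Gamma$ be the group of permutations of $\{1,\dots,\ell\}$ that preserve the pairs $(d_i,m_i)$. It acts on $X$ by permuting coordinates. Two points of $X$ give the same polynomial exactly when they lie in the same $\Gamma$-orbit.

Conjugation by $z\mapsto az+b$ sends
$$z+\rho\prod_i(z-\zeta_i)^{d_i}\qquad\text{to}\qquad z+\rho\,a^{1-d}\prod_i(z-a\zeta_i-b)^{d_i}.$$
So every conjugacy class contains a normalized polynomial. Moreover, a normalized polynomial stays normalized exactly when $b=0$ and $a$ lies in the group $\mu$ of $(d-1)$-st roots of unity. This group acts on $X$ by $\zeta\mapsto a\zeta$.

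The actions of $\Gamma$ and $\mu$ commute. Each is free, because points of $X$ have $\ell\ge2$ distinct coordinates. Hence
$$\hat\nu=\frac{\#X}{\#\Gamma},\qquad \nu=\#\big((X/\mu)/\Gamma\big)\le\frac{\#X}{d-1},\tag{5}$$
and the last inequality is an equality exactly when $\Gamma$ acts trivially on $X/\mu$.

Part 1 follows from (5) and the Proposition. By the Proposition, condition (c) says that $\Gamma$ is trivial and $\#X=(d-1)!/(d-\ell)!$. So (5) also gives (b) $\Leftrightarrow$ (c) $\Rightarrow$ (a).

Finally, suppose that (a) holds and (c) fails. We show that $d=\ell=3$. By (5) and the Proposition, $\#X=(d-1)!/(d-\ell)!$, the vector $m$ is not resonant, and $\Gamma$ acts trivially on $X/\mu$. Since (c) fails, $\Gamma$ contains a transposition $\tau=(i\ j)$.

For each $\zeta\in X$ we then have $\tau\zeta=a\zeta$ for some $a\in\mu$. As $\tau$ changes the sign of $\zeta_i-\zeta_j\ne0$, we must have $a=-1$. Therefore
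$$\zeta_j=-\zeta_i,\qquad\zeta_k=0\quad(k\ne i,j).\tag{6}$$
Since $X$ is nonempty and its points have distinct coordinates, $\ell\le3$. If $\ell=2$, then $m_1=m_2$ and $m_1+m_2=0$, so $m=0$ is resonant, a contradiction. Thus $\ell=3$ and $\#X=(d-1)(d-2)$.

By (6), $X$ lies on one line through the origin. Replacing $\zeta$ by $t\zeta$ multiplies the residues of $dz/P$ by $t^{1-d}$. Since $m\ne0$, that line contains at most $d-1$ points of $X$. Hence $d-2\le1$, and $d=\ell=3$. $\blacksquare$

**Remark.** The exception does occur. For $d=\ell=3$ and $m=(1,1,-2)$, the Proposition gives $\#X=2$. So $X$ is a single $\mu$-orbit and (a) holds, while (c) fails.

## References

[CMST] D. Chen, S. Mullane, N. Salter and G. Tahar, *The residual map as a stratified fibration over the resonance arrangement*, arXiv:2611.07499.

[CP] D. Chen and M. Prado, *Counting differentials with fixed residues*, arXiv:2307.04221.

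[F] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[GT] Q. Gendron and G. Tahar, *Isoresidual fibration and resonance arrangements*, Lett. Math. Phys. 112 (2022); arXiv:2007.14872.

[He] C. Hermite, *Sur l'intégration des fractions rationnelles*, Ann. Sci. École Norm. Sup. (2) 1 (1872), 215–218.

[LZ] S. K. Lando and A. K. Zvonkin, *Graphs on Surfaces and Their Applications*, Springer, 2004.

[S1] T. Sugiyama, *The moduli space of polynomial maps and their fixed-point multipliers*, Adv. Math. 322 (2017), 132–185; arXiv:0708.2512.

[S2] T. Sugiyama, *The moduli space of polynomial maps and their holomorphic indices: I. Generic properties in the case of having multiple fixed points*, arXiv:2009.11815.
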